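# A convex functional for electrostatic simulations that is correct to all loop orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The convex Poisson-Boltzmann functional of the displacement field is known to reproduce the one-loop free energy of an electrolyte. We construct a real, local, convex functional of the same field that reproduces every loop order, with the same scaling of the stiffness. For a lattice electrolyte of arbitrary valences we prove that the error per site is exponentially small in the inverse loop parameter, uniformly in the volume, the dielectric map and the fixed charges. When ions can reach every site, mean fields and forces obey a similar bound. We also prove that no functional convex in both fields and charges is exact, and that a strictly convex local functional with fewer than three fields per site fails already at one loop.

## Introduction

Simulations that describe an electrolyte through its fields meet a problem of sign. The Poisson-Boltzmann functional of the potential is concave, and the underlying field theory has a complex action once fixed charges are present. Neither defines a probability that can be sampled together with the coordinates of a solute. Maggs [1] used a Legendre transform to turn the mean-field theory into a local convex functional of the displacement field $D$. Jadhao, Solis and Olvera de la Cruz [2] found convex functionals of the potential.

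These functionals share their minimum but not their fluctuations. Pujos and Maggs [3] showed that the functional of $D$ has the determinant of the one-loop theory, up to local factors, while the scalar functional of [2] does not. They left the higher orders open.

Blossey and Maggs [4] later derived an exact dual theory. Its weight is a comb of delta functions at integer charges, so that it is neither smooth nor convex. For the symmetric electrolyte they approximated the heights of the comb by adding a logarithmic term to the Legendre transform. They also estimated that discreteness of the occupation numbers has an exponentially small effect on these heights. The comb itself remains in their final measure. Other real formulations sample discrete charges [5] or density fields [6]. The weak-coupling regime has been studied through the loop expansion [7] and by rigorous methods [8,9], in both cases starting from the potential.

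Must one then give up convexity to go beyond one loop? We show that one need not. A change in a single function of one variable gives a convex functional that is correct at every order. We work throughout on a lattice with many ions per cell, which is the regime of the lattice loop expansion.

We first recall the model and construct the replacement for the Legendre transform. We then bound the error in the free energy, examine the stiffness, and treat local observables. Finally we show that some exponentially small error is unavoidable, and that three field components are necessary.

## The lattice electrolyte and its loop expansion

We use a cubic lattice of step $h$, with $k_BT$ and $e$ as units of energy and charge. The system is any finite set of $V$ sites, and all other lattice points are grounded. The flux $D_l$ lives on the links with at least one end in the system, and $\partial$ is the discrete divergence.

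A link with Bjerrum length $\ell_B$ has dimensionless permittivity $\epsilon_l=h/4\pi\ell_B$. We suppose that $\epsilon_-\le\epsilon_l\le\epsilon_+$, and put $L=\partial\epsilon\partial^T$ and $G=L^{-1}$. The element $G_{rr}$ is the resistance from $r$ to ground in a network of conductances $\epsilon_l$. Rayleigh's monotonicity law and Watson's value for the infinite lattice [10] give

$$G_{rr}\le 0.253/\epsilon_- . \tag{1}$$

The ions have valences $z_j$ of both signs, with $1\le|z_j|\le z$. A site is either closed to ions or open. On an open site the fugacities per cell $\lambda_j$ are positive, and they may vary from site to site. We define

$$c(\theta)=\sum_j\lambda_je^{z_j\theta},\qquad v(\theta)=c''(\theta),$$

and suppose that $\min_\theta c\ge N$ on every open site. Thus a neutral cell holds at least $N$ ions on average in the ideal gas. Note that $c\le v\le z^2c$, and that $|c^{(k)}|\le z^{k-2}v$ for $k\ge2$.

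The net ionic charge $s$ on an open site has the discrete positive weight $p$ defined by $\int p(ds)\,e^{\zeta s}=e^{c(\zeta)}$. On a closed site $p=\delta(s)$. With fixed charges $\rho$, the exact partition function is

$$Z(\rho)=\int\prod_rp_r(ds_r)\;e^{-\frac12(s+\rho)\cdot G(s+\rho)}\;\propto\int dD\;e^{-\sum_lD_l^2/2\epsilon_l}\prod_rp_r\big((\partial D)_r-\rho_r\big). \tag{2}$$

The factor of proportionality comes from the empty dielectric and is independent of $p$ and $\rho$. We write $F=-\log Z$.

To generate the loop expansion, multiply $\lambda_j$, $\epsilon$ and $\rho$ by $1/\hbar$ and let $\hbar\to0$. The Debye length $1/\kappa$ stays fixed. The term of order $1/\hbar$ in $F$ is the Poisson-Boltzmann energy, and the $n$-loop term is of order $\hbar^{n-1}$.

Below, $C$ and the constants in $O(\cdot)$ depend only on $z$, unless the $\hbar$ scaling is being discussed.

## Beyond the Legendre transform

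For each real $s$ there is a unique $\theta_s$ with $c'(\theta_s)=s$. The Legendre transform is $g(s)=s\theta_s-c(\theta_s)$, and $g''=1/v(\theta_s)$. The functional of [1,3] replaces $p(ds)$ by $e^{-g(s)}ds$, and so evaluates $c$ at the single point $\theta_s$. We keep instead a segment through this point:

$$w(s)=e^{-W(s)}=\frac1{2\pi}\int_{-\tau}^{\tau}e^{\,c(\theta_s+iu)-s(\theta_s+iu)}\,du,\qquad \tau=\frac\pi z . \tag{3}$$

This is the inversion integral behind the saddle-point approximation of Daniels [11], cut off but not expanded. It is real and can be tabulated in advance. For $c=N\cosh\theta$ and $z=1$, periodicity of the integrand shows that at integer $s$ it equals the exact weight, the Bessel function $I_s(N)$.

### Convexity

Write $w=e^{-g}J(\theta_s)$, where

$$J(\theta)=\frac1{2\pi}\int_{-\tau}^{\tau}e^{\Psi}du,\qquad \Psi=c(\theta+iu)-c(\theta)-iu\,c'(\theta).$$

Appendix I shows that

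$$J=(2\pi v)^{-1/2}\big[1+O(v^{-1/2})\big],\qquad J',\,J''=O(v^{-1/2}). \tag{4}$$

For large $N$ the weight is therefore positive, and the first two derivatives of $\log J$ are bounded. Since $d\theta_s/ds=1/v$ and $|v'|\le zv$,

$$W''=\frac1v-\frac{(\log J)''}{v^2}+\frac{v'(\log J)'}{v^3}=\frac1v+O(v^{-2}).$$

Once $N$ exceeds a constant depending only on $z$, we have

$$0<W''(s)\le 2/N\qquad\text{for all real } s. \tag{5}$$

### An identity for the Laplace transform

Fix $\zeta=\theta+iu$ with $|u|\ne\tau$. For real $t\neq\theta$ define

$$E(\omega,s)=\frac{e^{c(\omega)-s(\omega-\zeta)}}{\omega-\zeta},\qquad Q(t)=\frac1{2\pi i}\int_{t-i\tau}^{t+i\tau}E\big(\omega,c'(t)\big)\,d\omega .$$

Differentiation moves the segment and also changes $s=c'(t)$. Hence

$$Q'(t)=\frac{E(t+i\tau,s)-E(t-i\tau,s)}{2\pi i}-c''(t)\,e^{s\zeta}w(s).$$

As $t$ increases through $\theta$, the function $Q$ jumps by the residue $e^{c(\zeta)}$ if $|u|<\tau$. It is continuous if $|u|>\tau$. Convexity of $c$ gives $|E|\le e^{c(\theta)}/|t-\theta|$ on the segment, so $Q(\pm\infty)=0$. Integrating over $t$, with $ds=c''dt$, we find

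$$\int w(s)\,e^{\zeta s}ds=e^{c(\zeta)}\,\mathbf 1_{|u|<\tau}+\mathcal R(\zeta), \tag{6}$$

$$\mathcal R(\zeta)=\frac1{2\pi i}\int\big[E(t+i\tau,c'(t))-E(t-i\tau,c'(t))\big]\,dt .$$

The left side converges because $g$ grows faster than linearly, and $\mathcal R$ is bounded in Appendix I. The identity is analogous to Ramanujan's formula for $\int_0^\infty x^s\,ds/\Gamma(1+s)$ [12]. It shows that inside the strip $|u|<\tau$ the smooth weight and the comb have the same transform, apart from $\mathcal R$.

## Dual formulation to all orders

The functional that we propose is

$$H_*[D]=\sum_l\frac{D_l^2}{2\epsilon_l}+\sum_{r\ \rm open}W_r\big((\partial D)_r-\rho_r\big), \tag{7}$$

with $(\partial D)_r=\rho_r$ imposed on closed sites. By eq. (5) it is jointly convex in $D$ and $\rho$. Its free energy $F_*$ is given by eq. (2) with $w(s)ds$ in place of $p(ds)$ on the open sites.

Our main result is the following. *There are constants $N_0$, $\epsilon_0$ and $C$, depending only on $z$, such that for $N\ge N_0$, $\epsilon_-\ge\epsilon_0$ and every $\rho$,*

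$$|F(\rho)-F_*(\rho)|\le V_o\,\delta,\qquad \delta=C\big(e^{-\alpha N/2}+e^{-9\epsilon_-/z^2}\big), \tag{8}$$

*where $V_o$ is the number of open sites and $\alpha=1-\cos(\pi/z)$.*

Both $N$ and $\epsilon_-$ scale as $1/\hbar$. The error is thus smaller than every power of $\hbar$, and $F$ and $F_*$ have the same loop expansion.

### One site

For $0<a\le1$ and real $b$, we compare

$$Z_1=\int p(ds)\,e^{-as^2/2+bs}\qquad\text{and}\qquad Z_{1*}=\int w(s)\,e^{-as^2/2+bs}\,ds .$$

Let $\theta$ be the unique solution of $\theta+ac'(\theta)=b$, and put $m=c'(\theta)$. If $n_a$ is the centred normal density of variance $a$, then

$$e^{-as^2/2+bs}=e^{am^2/2}\int n_a(u)\,e^{-ium}\,e^{(\theta+iu)s}\,du .$$

Insert this in both integrals, use eq. (6), and remove the common factor $e^{am^2/2+c(\theta)}$. This leaves

$$Z_1\propto J_a+\int_{|u|>\tau}n_a\,e^{\Psi}du,\qquad Z_{1*}\propto J_a+\int n_a\,e^{-ium-c(\theta)}\,\mathcal R(\theta+iu)\,du,$$

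with the same leading term $J_a=\int_{-\tau}^{\tau}n_ae^\Psi du$. Appendix I proves that $J_a\ge(8v)^{-1/2}$ for large $N$, and that

$$\int_{|u|>\tau}n_a|e^\Psi|\,du\le\frac{C\,e^{-\tau^2/4a}}{\sqrt v},\qquad e^{-c(\theta)}\int n_a|\mathcal R|\,du\le\frac{C\,e^{-\alpha N/2}}{\sqrt v}. \tag{9}$$

The powers of $v$ cancel in the ratio. For large $N$ and small $a$ we obtain

$$\big|\log(Z_1/Z_{1*})\big|\le C\big(e^{-\alpha N/2}+e^{-\tau^2/4a}\big), \tag{10}$$

*uniformly in $b$*.

### The whole lattice

We now replace $p$ by $w$ one site at a time, as in Lindeberg's proof of the central limit theorem [13]. When all other charges are held fixed, the Coulomb factor in eq. (2) is proportional to $e^{-G_{rr}s_r^2/2+bs_r}$. The rest of the system enters only through the real number $b$, on which eq. (10) does not depend.

All the other weights are positive, whether or not they have already been replaced, so the bound survives integration over them. By eq. (1), $\tau^2/4G_{rr}\ge9\epsilon_-/z^2$. Each replacement therefore changes $\log Z$ by at most $\delta$, which proves eq. (8).

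### Comparison with earlier functionals

Laplace's expansion of $J$ is uniform in $s$, because all higher derivatives of $c$ are bounded by multiples of $v$. It gives

$$W=g+\frac12\log(2\pi v)+\left[\frac{5\,(c''')^2}{24v^3}-\frac{c''''}{8v^2}\right]+O(v^{-2}).$$

The first term is the function used in [1,3]. The second supplies the local factor $|c''|$ in the determinant identity of [3]. For the symmetric electrolyte it is the correction found in [4].

The bracket is of two-loop order and is absent from both smooth approximations. For $c=N\cosh\theta$ it equals $(5\tanh^2\theta-3)/(24N\cosh\theta)$. It depends on the local potential, so it cannot be absorbed in the zero of energy.

## Spectrum and stiffness

In this section and the next, all sites of the full system are open. In the variables $x_l=D_l/\sqrt{\epsilon_l}$ the Hessian of eq. (7) is $1+K$, where

$$K=\sqrt\epsilon\,\partial^T W''\,\partial\sqrt\epsilon\ \ge0 .$$

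A link has two ends and a site has six links. By eq. (5), the absolute row sums of $K$ are at most $24\epsilon_+/N$. The spectrum of the Hessian therefore lies in $[1,S]$, with

$$S=1+24\,\epsilon_+/N. \tag{11}$$

In a uniform medium with $N=\min c$, this gives $S\le1+24z^2/(\kappa h)^2$. The scaling is the one found in [3] near the uniform state. Here it holds for every configuration, however large the fixed charges.

## Fields and forces

The bound in eq. (8) is extensive, whereas the force on a solute is local. We now remove the dependence on the volume.

Let $R$ be the least positive integer for which

$$\eta\equiv5S(2R+1)\,e^{-(R-1)/\sqrt{2S}}\le\sqrt\delta .$$

Then $R=O(\sqrt S\log(S/\delta))$. Suppose that $(2R+1)^3\delta\le1/4$, as is true for small $\hbar$. Write $\langle\cdot\rangle$ for exact averages and $\langle\cdot\rangle_*$ for averages with the weight $e^{-H_*}$. We will show that *for every link, every $\rho$ and every volume,*

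$$\big|\langle x_l\rangle-\langle x_l\rangle_*\big|\le\delta_1\equiv5(2R+1)^{3/2}\sqrt\delta. \tag{12}$$

This error is again exponentially small in $1/\hbar$.

Consider first a system that may have closed sites, and put $\Delta=V_o\delta$. A shift of $D$ in eq. (2) gives

$$\log\langle e^{f\cdot x}\rangle=\tfrac12|f|^2+F(\rho)-F(\rho-\partial\sqrt\epsilon f), \tag{13}$$

and the same identity holds for the convex model. Prékopa's theorem [14] states that marginals of log-concave functions are log-concave. Hence $F_*$ is convex in $\rho$. With $m=\langle x\rangle_*$, this convexity and eq. (8) give

$$\log\langle e^{f\cdot(x-m)}\rangle_*\le\tfrac12|f|^2,\qquad\log\langle e^{f\cdot(x-m)}\rangle\le\tfrac12|f|^2+2\Delta .$$

The first inequality bounds the variances in the convex model. In the second we use Jensen's inequality with $f=\langle x\rangle-m$. We also take $f$ to be plus or minus a unit vector, and use $\cosh t\ge1+t^2/2$. For $\Delta\le1/4$ and every link $k$, the results are

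$$|\langle x\rangle-m|\le2\sqrt\Delta,\qquad\langle(x_k-m_k)^2\rangle\le4,\qquad\langle(x_k-m_k)^2\rangle_*\le1. \tag{14}$$

We localize these bounds by conditioning outside a box, in the spirit of finite-size criteria for Gibbs states [15]. Let $\Lambda$ consist of the sites in the cube of radius $R$ about an ungrounded end of $l$. Call a link *inner* if none of its ends is a site of the system outside $\Lambda$. Call it a *rim* link if it joins $\Lambda$ to such a site. There are at most $6(2R+1)^2$ rim links.

In the convex model, the mean of $x_l$ given all non-inner links is a function $\nu(\bar x)$ of the rim values alone. Appendix II proves the screening estimate

$$|\nu(\bar x)-\nu(\bar x')|\le2S\,e^{-(R-1)/\sqrt{2S}}\,|\bar x-\bar x'|. \tag{15}$$

Draw $x$ from the exact model, and draw $x^*$ independently from the convex model. Let $\sigma$ be the ionic charges of $x$ outside $\Lambda$. Fixing $\sigma$ is equivalent to closing those sites and adding $\sigma$ to $\rho$. Thus eq. (14) holds conditionally on $\sigma$, with $\Delta=(2R+1)^3\delta$.

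Draw $y$ from the convex model conditioned on this same $\sigma$, and call its conditional mean $m(\sigma)$. Since $\sigma$ involves only non-inner links, $m_l(\sigma)$ is the conditional average of $\nu(\bar y)$.

Let $\|\cdot\|$ denote the root mean square, and put $M=\max_k\|x_k-x_k^*\|$. This is finite in any finite system. By eq. (14), $\|y_k-x_k\|\le3$, so $\|y_k-x^*_k\|\le M+3$ for every $k$. Equation (15) and Jensen's inequality then give

$$\|m_l(\sigma)-\nu(\bar x^*)\|\le\eta\,(M+3). \tag{16}$$

We also have $\|x_l-m_l(\sigma)\|\le2$ and $\|x_l^*-\nu(\bar x^*)\|\le1$. As $l$ is arbitrary, $M\le3+\eta(M+3)$. Since $\eta\le1/2$, this forces $M\le9$.

Finally we average, using the first bound of eq. (14) together with eq. (16):

$$|\langle x_l\rangle-\langle x_l\rangle_*|\le2\sqrt\Delta+12\eta\le\delta_1 .$$

This proves eq. (12).

Now move the fixed charges along any current $j$, so that $\rho'=\rho+\partial j$. Along this path the derivative of $F$ is $\sum_lj_l\langle D_l\rangle/\epsilon_l$, and similarly for $F_*$. Hence

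$$\big|[F(\rho')-F(\rho)]-[F_*(\rho')-F_*(\rho)]\big|\le\delta_1\sum_l|j_l|/\sqrt{\epsilon_l}.$$

Potentials of mean force are therefore accurate independently of the volume. By eq. (13), the cumulant generating functions of $x$ in the two models differ by at most $\delta_1\sum_l|f_l|$.

## Limits of convexity

Could another convex functional be exact? Suppose that a functional, local or not, is jointly convex in $\rho$ and its fields. Whether it is minimized or sampled, it yields a convex function $\tilde F(\rho)$. We show that *for $c=N\cosh\theta$ on every site, any convex $\tilde F$ satisfies*

$$\sup_\rho|F-\tilde F|\ge\frac V4\log\big(1+2e^{-12\pi^2\epsilon_+}\big). \tag{17}$$

Take a large integer $m$ and define $\theta$ by $e^\theta=I_m(N)/I_{m+1}(N)$. Let $\mathbf 1$ be the vector of ones. For $t\in[0,1]^V$ choose $\rho=t-m\mathbf 1-\theta L\mathbf 1$, and write $s=m\mathbf 1+k$. Up to a factor independent of $t$,

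$$Z(\rho)\,e^{-\theta\mathbf 1\cdot t}\propto\sum_{k\in\mathbb Z^V}e^{-\frac12(k+t)\cdot G(k+t)}\prod_r\frac{I_{m+k_r}\,e^{\theta k_r}}{I_m}.$$

The sequence $I_n$ is log-concave, being a convolution of two Poisson sequences. Each ratio in the product equals one at $k_r=0$ and $1$, and so never exceeds one. It tends to one as $m\to\infty$, because $I_{n+1}/I_n\sim N/2n$.

By dominated convergence and Poisson summation, $F$ converges, after subtraction of an affine function of $t$, to $-\log\Theta(t)$, where

$$\Theta(t)=\sum_{n\in\mathbb Z^V}e^{-2\pi^2n\cdot Ln}\,e^{2\pi in\cdot t}>0 .$$

This function is periodic with mean one, so $\Theta(t_0)\le1$ for some $t_0$ in the unit cube. At all corners of the cube it equals $\Theta(0)$. A convex function cannot be larger at $t_0$ than at every corner. The left side of eq. (17) is therefore at least $\frac12\log\Theta(0)$.

In $\Theta(0)$, keep only the terms with $n_r\in\{0,\pm1\}$ supported on the larger of the two checkerboard sublattices. On that sublattice $L$ is diagonal, with $L_{rr}\le6\epsilon_+$. This gives $\Theta(0)\ge(1+2e^{-12\pi^2\epsilon_+})^{V/2}$, and eq. (17) follows.

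Both eq. (8) and eq. (17) have the form $Ve^{-{\rm const}/\hbar}$. Among bounds uniform in $\rho$, only the constants can be improved.

A lower limit on $N$ is also natural. The exact weight of the symmetric electrolyte has excess kurtosis $1/N$, while that of an even log-concave density is at most $3$ [16]. For $N<1/3$, no even convex $W$ can match both the second and the fourth cumulant of $p$.

## General functionals with few fields

Pujos and Maggs found that one scalar functional has the wrong one-loop spectrum. We now show that the obstruction is general.

Take a uniform medium and any translation-invariant functional of finite range, with $k$ unconstrained real fields $\psi$ per site. About the uniform state its quadratic part is

$$\tfrac12\,\psi\cdot A\psi+\psi\cdot B\rho+\tfrac12\,\rho\cdot U\rho .$$

Acting on $e^{\xi\cdot r}$, these operators become a $k\times k$ matrix $A(\xi)$, a vector $B(\xi)$ and a scalar $U(\xi)$. They are entire in $\xi$ and real for real $\xi$, and $A(-\xi)=A(\xi)^T$. By strict convexity we mean that $A(iq)$ is positive definite for all real $q$.

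Minimization over $\psi$ must give the Debye-Hückel interaction. With $v_0=\epsilon\kappa^2h^2$, this requires

$$U(\xi)-B(-\xi)^TA(\xi)^{-1}B(\xi)=\frac1{P(\xi)},\qquad P(\xi)=v_0-2\epsilon\sum_{i=1}^3(\cosh\xi_i-1). \tag{18}$$

The identity is imposed for $\xi=iq$ and extends by analytic continuation. The set $\Omega=\{\xi\in\mathbb R^3:P>0\}$ is bounded, convex and symmetric. It consists of the decay rates slower than Debye screening.

We claim that *if $k\le2$, then $\det A$ vanishes somewhere in $\Omega$.*

Suppose not. For $\xi\in\Omega$ put $A_t=A(t\xi)$, and solve

$$\dot X=\tfrac12XA_t^{-1}\dot A_t,\qquad X|_{t=0}=A(0)^{1/2}.$$

The value at $t=1$ is a real matrix $X(\xi)$, continuous in $\xi$. Let $\tilde X$ be the solution for $-\xi$. The product $Y=\tilde X^TX$ obeys

$$\dot Y=\tfrac12\dot A_tA_t^{-1}Y+\tfrac12YA_t^{-1}\dot A_t .$$

So does $A_t$, with the same initial value. Hence $X(-\xi)^TX(\xi)=A(\xi)$.

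The continuous map $y=XA^{-1}B$ takes values in $\mathbb R^k$. By eq. (18),

$$y(-\xi)\cdot y(\xi)=U(\xi)-1/P(\xi).$$

Since $U$ is bounded on $\Omega$, this is negative on a level surface where $P$ is small and positive. Radial projection identifies that surface with a sphere and preserves antipodes. The Borsuk-Ulam theorem [17] states that a continuous map from $S^2$ to $\mathbb R^2$ takes equal values at some antipodal pair. At that pair the product is a square, and we have a contradiction.

The spurious mode spoils the one-loop free energy. In a box with period lattice $\Gamma$, which may be sheared, the one-loop error per site is $\frac12\sum_{r\in\Gamma}f_r$. Here $f_r=f_{-r}$ are the Fourier coefficients of $\log(\det A/P)(iq)$, which decay exponentially.

Suppose that this error were the same constant in all sufficiently large boxes. Sending all three periods to infinity shows that the constant is $f_0/2$. Sending only two to infinity gives $\sum_{n\ge1}f_{nr}=0$ for every sufficiently long $r$. Möbius inversion then gives $f_r=0$ for all such $r$. Thus $\det A/P$ is the exponential of an entire function, and $\det A$ has no zero in $\Omega$. *With one or two fields the one-loop free energy is therefore wrong, even up to a constant per site.*

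Three fields suffice, since the Legendre functional of $D$ has $\det A=P/\epsilon^3v_0$. The scalar functional of [2] illustrates the obstruction. Its Fourier form, given in [3], is proportional to $(1+q^2/\kappa^2)(1+2q^2/\kappa^2)$, and the extra mode has decay length $\sqrt2/\kappa$.

The substitution $D=\epsilon\partial^T\phi$ considered in [3] is a degenerate case, with the extra zero at $\xi=0$. The resulting factor $\det L$ is harmless if the dielectric geometry is fixed, but the stiffness then grows with the size of the system.

## Conclusion

Replacing the Legendre transform by the integral in eq. (3) extends the accuracy of the convex dual functional from one loop to all orders. The functional remains real and local, and its stiffness scales as before. The remaining error is exponentially small, and charge quantization prevents any jointly convex functional from removing it. No strictly convex local functional can reach even one-loop accuracy with fewer fields.

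The accuracy bounds concern lattice electrolytes with ions of both signs, many ions per cell, and $h\gg\ell_B$. They do not cover strong coupling or the limit $h\to0$ at fixed concentration. We have not evaluated the constants $N_0$, $\epsilon_0$ and $C$, and we have made no numerical tests.

## Appendix I: estimates for one site

Put $y_j=\lambda_je^{z_j\theta}$, so that $\Psi=\sum_jy_j(e^{iz_ju}-1-iz_ju)$. We take $N\ge1$ and $0<a\le1$.

*The central part.* For $|u|\le\tau$, both ${\rm Re}\,\Psi$ and $-vu^2/2$ are at most $-2vu^2/\pi^2$. Also $|\Psi+vu^2/2|\le zv|u|^3/6$. Therefore

$$|e^\Psi-e^{-vu^2/2}|\le\frac z6\,v|u|^3e^{-2vu^2/\pi^2}\le\frac C{\sqrt v}\,e^{-vu^2/\pi^2}.$$

For $|u|>\tau$, the Gaussian $e^{-vu^2/2}$ itself obeys the last bound. Integration against $du/2\pi$ gives the first part of eq. (4). Integration against $n_a$ gives

$$J_a=(1+av)^{-1/2}\big[1+O(v^{-1/2})\big],$$

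which is at least $(8v)^{-1/2}$ for large $N$. The bounds on $J'$ and $J''$ follow by differentiating under the integral, using $|\partial_\theta^k\Psi|\le z^kvu^2/2$.

*The tail.* With $c=c(\theta)$, convexity of the exponential gives

$$|e^\Psi|\le\sum_j\frac{y_j}c\,e^{-c(1-\cos z_ju)} .$$

Each exponential has integral at most $C/\sqrt c\le Cz/\sqrt v$ over any interval of unit length. Summing over unit intervals bounds the first integral in eq. (9) by

$$\frac C{\sqrt v}\sum_{k\ge0}n_a(\tau+k)\le\frac{C\,e^{-\tau^2/2a}}{\sqrt{av}}\le\frac{C\,e^{-\tau^2/4a}}{\sqrt v}.$$

*The remainder.* From its definition,

$$e^{-c(\theta)}|\mathcal R(\theta+iu)|\le\frac1{2\pi}\sum_\pm\int\frac{e^{-\Phi(t)}\,dt}{|t-\theta+i(\pm\tau-u)|},$$

where

$$\Phi(t)=\sum_j\lambda_je^{z_jt}\big[e^{d_j}-d_j-\cos z_j\tau\big],\qquad d_j=z_j(\theta-t).$$

Since $\cos z_j\tau\le1-\alpha$, each bracket is at least $\alpha$. Since $e^{d-\alpha}\ge1+d-\alpha$, it is also at least $(1-e^{-\alpha})e^{d_j}$. Averaging the two bounds gives

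$$\Phi(t)\ge\tfrac12\alpha\,c(t)+\tfrac12(1-e^{-\alpha})\,c(\theta).$$

If $t_0$ minimizes $c$, then $c''\ge N$ implies $c(t)\ge N+N(t-t_0)^2/2$.

The denominator is at least $(2|t-\theta|\,|\tau\mp u|)^{1/2}$. Because $n_a(u)\le1/|u|$, we have $\int n_a|\tau\mp u|^{-1/2}du\le C$ uniformly in $a$. We also have $\int|t-\theta|^{-1/2}e^{-\alpha(t-t_0)^2/4}dt\le C$.

The second expression in eq. (9) is thus at most $Ce^{-\alpha N/2}e^{-(1-e^{-\alpha})c(\theta)/2}$. The last factor is at most $C/\sqrt v$, which completes the proof of eq. (9).

## Appendix II: screening in the convex model

We combine a coupling of Langevin processes [18] with an exponential weight of Combes-Thomas type [19].

Run the overdamped Langevin dynamics of $H_*$ on the inner links twice, with rim values $\bar x$ and $\bar x'$. Use the same noise, and start each process in its own equilibrium. Their difference $\chi$ obeys

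$$\dot\chi=-\chi-K^{\rm in}\chi-K^{\rm rim}(\bar x-\bar x').$$

Here $K^{\rm in}$ and $K^{\rm rim}$ are blocks of $K$, averaged along the segment between the two configurations. The averaged matrix is positive semidefinite, couples only links that share a site, and has absolute row sums at most $S-1$.

Let $d_k$ be the maximum-norm distance from the centre of the cube to the midpoint of link $k$. Put $\gamma=(2S)^{-1/2}$, and let $T$ be diagonal with entries $e^{-\gamma(d_k-1/2)}$. This weight equals one at $l$. It is at most $e^{-\gamma(R-1)}$ on the inner links that touch the rim.

The symmetric part of $TK^{\rm in}T^{-1}$ has entries $K_{kk'}\cosh\gamma(d_k-d_{k'})$. It differs in norm from $K^{\rm in}$ by at most $(S-1)(\cosh\gamma-1)\le1/2$. Therefore

$$\frac d{dt}|T\chi|\le-\tfrac12|T\chi|+S\,e^{-\gamma(R-1)}|\bar x-\bar x'| .$$

The mean of $\chi_l$ equals $\nu(\bar x)-\nu(\bar x')$ at all times. Integrating the inequality, averaging, and letting $t\to\infty$ gives eq. (15).
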